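\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\cG}{{\mathcal{G}}}
\newcommand{\cH}{{\mathcal{H}}}
\newcommand{\cC}{{\mathcal{C}}}
\newcommand{\cT}{{\mathcal{T}}}
\newcommand{\cE}{{\mathcal{E}}}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\EE}{{\mathbb{E}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\AAA}{\mathsf{A}}
\newcommand{\SSS}{\mathsf{S}}
\newcommand{\la}{\lambda}
\newcommand{\varep}{\varepsilon}
\newcommand{\Irr}{{\operatorname{Irr}}}
\newcommand{\Pl}{{\operatorname{Pl}}}
\newcommand{\tr}{{\operatorname{tr}}}
\newcommand{\GL}{{\operatorname{GL}}}
\newcommand{\SL}{{\operatorname{SL}}}
\newcommand{\PSL}{{\operatorname{PSL}}}
\newcommand{\GU}{{\operatorname{GU}}}
\newcommand{\PSU}{{\operatorname{PSU}}}
\newcommand{\Sp}{{\operatorname{Sp}}}
\newcommand{\PSp}{{\operatorname{PSp}}}
\newcommand{\SO}{{\operatorname{SO}}}
\newcommand{\POm}{{\operatorname{P\Omega}}}

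\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Sharp Bounds for the Largest Character Degree]
{Sharp Bounds for the Largest Character Degree\\ of a Simple Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a finite non-abelian simple group with largest irreducible character
degree $b$. We prove that the squared degrees of the irreducible characters of
degree less than $b$ add up to at least $\frac{37}{35}b^2$, with equality only
for $\AAA_7$. This confirms a prediction of Isaacs, with the optimal constant.
With at most finitely many exceptions the same sum exceeds $|S|/2$, and it is
asymptotic to $|S|$ for alternating groups and in large rank. We also find the
order of magnitude of $b$ for all simple groups of Lie type. A conjecture of
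Halasi, Hannusch and Nguyen follows.
\end{abstract}

\maketitle

\section{Introduction}
Write $b(G)$ for the maximum of the degrees of the irreducible complex
characters of a finite group $G$, and put
$$\varep(G):=\frac{1}{b(G)^2}\sum_{\chi\in\Irr(G),\ \chi(1)<b(G)}\chi(1)^2 .$$
I.~M. Isaacs \cite{I} met this invariant while bounding the order of a group
with a character of large degree. He asked whether it stays away from $0$ on the
non-abelian simple groups $S$, and predicted that in fact $\varep(S)>1$.

M.~Larsen, G.~Malle and P.~H. Tiep \cite{LMT} proved that a positive lower bound
exists. The published version of their paper gives the value $2/(120000!)$, and
shows that $\varep(S)>1$ for the sporadic groups, the exceptional groups of Lie
type, and most classical groups. The cases left open include the families
$\SL_n(2)$, $\Sp_{2n}(2)$ and $\Omega^\pm_{2n}(2)$. Z.~Halasi, C.~Hannusch and
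H.~N. Nguyen \cite{HHN} then proved that $\varep(\AAA_n)>1$ and that
$\varep(\AAA_n)$ grows at least linearly in $n$. They conjectured that
$\varep(S)\to\infty$ as $|S|\to\infty$. The inequality $|S|>2b(S)^2$, a weak
form of Isaacs' prediction, was obtained by N.~N. Hung, M.~L. Lewis and
A.~A. Schaeffer Fry \cite{HLS}.

Our first result proves the prediction and identifies the best constant.

\begin{thm}\label{main1}
Every finite non-abelian simple group $S$ satisfies $\varep(S)\ge 37/35$.
Equality holds if and only if $S\cong\AAA_7$.
\end{thm}

In the other direction one has the trivial bound $\varep(S)<|S|/b(S)^2$. It
turns out to be close to the truth, for a reason that applies to every degree.
Set
$$\mu(G):=\max_{D}\ \frac1{|G|}\sum_{\chi\in\Irr(G),\ \chi(1)=D}\chi(1)^2,$$
so that
\begin{equation}\label{sandwich}
 (1-\mu(S))\frac{|S|}{b(S)^2}\le\varep(S)<\frac{|S|}{b(S)^2}.
\end{equation}
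For $S$ of Lie type in characteristic $p$, let $r$ be the rank of the underlying
algebraic group and $q$ the field parameter (so the field has $q^2$ elements for
the Suzuki and Ree groups). Let $d$ be the index of $S$ in the corresponding
group of adjoint type. Implied constants are absolute unless we say otherwise.

\begin{thm}\label{main2}
Let $S$ be a finite non-abelian simple group.
\begin{enumerate}
 \item[\rm(i)] If $S=\AAA_n$, then $\mu(S)=O(n^{-1/4})$.
 \item[\rm(ii)] If $S$ is of Lie type, then $\mu(S)=O(1/r)$.
 \item[\rm(iii)] If $|S|$ is sufficiently large, then $\mu(S)<1/2$.
\end{enumerate}
\end{thm}

The order $1/r$ in (ii) is optimal. So is the constant in (iii), since for even
$q\geq 4$ the characters of $\SL_2(q)$ of the largest degree $q+1$ account for the
proportion $\frac12-\frac1{q(q-1)}$ of the group order. We know of no simple
group with $\mu(S)\ge1/2$, but our proof does not exclude finitely many.

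To make (\ref{sandwich}) explicit one needs the size of $b(S)$. Let $\gamma=1$
if $S=\PSL_n(q)$, and $\gamma=2$ for the other groups of Lie type. For classical
groups, \cite{LMT} bounds $b(S)/|S|_p$ below and above by powers of $\log_qr$,
with exponents $(1-\delta)/\gamma$ (for any $\delta>0$) and $2.54/\gamma$. We
close this gap.

\begin{thm}\label{main3}
For all simple groups $S$ of Lie type,
$$\frac{b(S)}{|S|_p}\asymp(1+\log_qr)^{1/\gamma}.$$
Moreover, if $q$ is fixed, $n\to\infty$, and $\gamma_0$ is Euler's constant, then
$$\frac{b(\PSL_n(q))}{q^{n(n-1)/2}}\sim
  \exp(\gamma_0)\prod_{i=1}^\infty(1-q^{-i})\cdot\log_qn .$$
\end{thm}

\begin{cor}\label{growth}
We have $\varep(\AAA_n)\sim|\AAA_n|/b(\AAA_n)^2=\exp(\Theta(\sqrt n))$, and
$$\varep(S)\asymp\frac{q^r}{d\,(1+\log_qr)^{2/\gamma}}$$
for $S$ of Lie type. In particular, $\varep(S)\to\infty$ as $|S|\to\infty$.
\end{cor}

Here the estimate $n!/b(\SSS_n)^2=\exp(\Theta(\sqrt n))$ is due to Vershik and
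Kerov \cite{VK}. Aggarwal and Elboim \cite{AE} have recently sharpened it to
$\exp((2\mathfrak d+o(1))\sqrt n)$ for a constant $\mathfrak d>0$, and by the
corollary the same formula holds for $\varep(\AAA_n)$.

Theorem \ref{main1} relies on the tables in \cite{Atlas}, \cite{Cr} and \cite{M}
for an explicit list of small groups. Statements in \cite{LMT} are numbered as
in the arXiv version.

\section{Symmetric and Alternating Groups}

The \emph{Plancherel measure} of a subset $X\subseteq\Irr(G)$ is
$\Pl_G(X):=|G|^{-1}\sum_{\chi\in X}\chi(1)^2$. Part (ii) of the next lemma
expresses the positivity of the restriction--induction Markov chain on
$\Irr(G)$; see \cite{F} for such chains.

\begin{lem}\label{planch}
Let $H$ be a subgroup of a finite group $G$.
\begin{enumerate}
 \item[\rm(i)] If $H$ is normal and $X\subseteq\Irr(H)$ is $G$-stable, then the
 set of irreducible characters of $G$ lying above $X$ has measure $\Pl_H(X)$.
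 \item[\rm(ii)] If all members of $\emptyset\neq X\subseteq\Irr(G)$ have the same
 degree and $\theta$ is their sum, then
 $\Pl_G(X)\le\max_{\chi\in X}[\chi_H,\theta_H]/|G:H|$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) holds because the regular character of $G$ restricts to $|G:H|$ times
that of $H$. If $D$ is the common degree in (ii), then
$$|X|^2D^2=\theta(1)^2\le|H|\,[\theta_H,\theta_H]
 \le|H|\,|X|\max_{\chi\in X}[\chi_H,\theta_H]. \qedhere$$
\end{proof}

We identify a partition $\la$ of $n$ with its Young diagram. Let $\la'$ be its
conjugate, $P(\la)$ the product of its hook lengths, and $f(\la)=n!/P(\la)$ the
degree of the character $\chi^\la$ of $\SSS_n$. If $\la$ has $k$ removable
nodes, then it has $k+1$ addable nodes, and $k(k+1)\le2n$. A \emph{neighbor} of
$\la$ is a partition $\la-y+x$, where $y$ is a removable and $x$ an addable node
of $\la$. The branching rule gives
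\begin{equation}\label{downup}
 \bigl((\chi^\la)_{\SSS_{n-1}}\bigr)^{\SSS_n}
 =k\chi^\la+\sum_{\nu\text{ a neighbor of }\la}\chi^\nu .
\end{equation}
This formula, and a hook identity similar to (\ref{hook}), are also the tools of
\cite[\S2]{LMT}. We combine them with the counting argument of
K\H{o}v\'ari, S\'os and Tur\'an \cite{KST}.

\begin{thm}\label{sym}
Both $\mu(\SSS_n)$ and $\mu(\AAA_n)$ are $O(n^{-1/4})$.
\end{thm}

\begin{proof}
Let $c(x)$ denote the content of a node $x$, and set $g(t):=1-t^{-2}$. For any
neighbor $\la-y+x$ of $\la$ we have
\begin{equation}\label{hook}
 \frac{f(\la-y+x)}{f(\la)}
 =\frac{P(\la)}{P(\la+x)}\cdot\frac{P(\la)}{P(\la-y)}\cdot g(c(y)-c(x)).
\end{equation}
Indeed, exactly one hook of $\la-y$ is lengthened both by adding $x$ and by
adding $y$, and its length is $|c(y)-c(x)|-1$.

Join $x$ to $y$ if $\la-y+x$ is a neighbor of degree $f(\la)$. If $y$ is joined
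to distinct nodes $x$ and $x'$, then by (\ref{hook}) its content solves an
equation $g(t-c(x))=\kappa\, g(t-c(x'))$, where $\kappa$ does not depend on $y$.
The two sides have different poles, so clearing denominators gives a non-trivial
polynomial equation of degree at most $4$. Removable nodes have distinct
contents, so the valencies $v_y$ satisfy $\sum_yv_y(v_y-1)\le4k(k+1)$. By the
Cauchy--Schwarz inequality, $\sum_yv_y\le k+2k\sqrt{k+1}$.

Now apply Lemma \ref{planch}(ii) with $H=\SSS_{n-1}$. By (\ref{downup}), each
inner product occurring there is at most $2k+2k\sqrt{k+1}=O(n^{3/4})$. This
proves the claim for $\SSS_n$. A character of $\SSS_n$ above one of $\AAA_n$ of
degree $D$ has degree $D$ or $2D$, so $\mu(\AAA_n)\le2\mu(\SSS_n)$ by Lemma
\ref{planch}(i).
\end{proof}

For an explicit bound we refine an argument from \cite[\S3]{HHN}. Let $n\ge5$.
If $\la'_1>\la'_2$, let $\la^+$ arise from $\la$ by moving the last node of the
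first column to the end of the first row. The inverse move $\la\mapsto\la^-$ is
defined when $\la_1>\la_2$. These moves arrange the partitions of $n$ into
paths, which we call \emph{strings}. Call $\la$ \emph{inner} if both $\la^+$ and
$\la^-$ exist. The following two consequences of the hook formula are proved in
\cite[\S3]{HHN}.

\begin{enumerate}
\item[(H1)] On the partitions with $\la_1=\la_2$, moving the last node of the
last row of length $\la_1$ to the first row is an injective map which strictly
increases $f$.
\item[(H2)] If $\la$ is inner, then
$$\frac{f(\la^+)f(\la^-)}{f(\la)^2}=\frac14\prod_h\frac{h^2}{h^2-1}
 \in\Bigl(\frac14,1\Bigr),$$
where $h$ runs over the hook lengths at the nodes $(1,j)$ with $1<j<\la_1$ and
$(i,1)$ with $1<i<\la_1'$.
\end{enumerate}
In particular, $f$ is strictly log-concave along each string.

\begin{prop}\label{alt}
If $n\ge14$, then $\varep(\AAA_n)>37/35$.
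\end{prop}

\begin{proof}
1) Put $b:=b(\AAA_n)$. A partition maximizing $f$ is inner, by (H1) and its
conjugate. If it is self-conjugate, then the two adjacent members of its string
are not. Hence $b(\SSS_n)<2b$ by (H2). Set
$$X:=\{\la\ne\la'\mid f(\la)=b\},\qquad Y:=\{\la=\la'\mid f(\la)\ge b\}.$$
Then $\AAA_n$ has exactly $|X|/2$ irreducible characters of degree $b$, and so
$$\Sigma:=\sum_{\la\notin X}\frac{f(\la)^2}{b^2}=\frac{n!}{b^2}-|X|
 =2\varep(\AAA_n).$$

We claim that $|X|\le9\Sigma$. Call a string \emph{bad} if it meets $Y$ or has
an end in $X$. By (H1) and its conjugate, at most $2|Y|$ members of $X$ are not
inner. So there are at most $3|Y|$ bad strings, and they contain at most $6|Y|$
members of $X$.

On any other string we have $f\le b$. If such a string meets $X$, it does so in
one inner partition or in two adjacent ones. In the first case, (H2) shows that
the string contributes at least $1/2$ to $\Sigma$. In the second case, let the
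two partitions be $\la$ and $\la^+$. The first row of $\la^+$ and the first
column of $\la$ each supply a factor with $h=2$ in (H2). Therefore
$f(\la^{++})\ge b/3$ and $f(\la^-)\ge b/3$, and the string contributes at least
$2/9$. Altogether $\Sigma\ge|Y|+(|X|-6|Y|)/9\ge|X|/9$.

\medskip
2) Suppose that $\Sigma\le74/35$. As $|X|$ is even, we get $|X|\le18$. Evaluate
(\ref{downup}) at the identity for some $\la\in X$. There are at most $2n$
neighbors, of which at most $17$ lie in $X$. The Cauchy--Schwarz inequality gives
$$n\le\sqrt{2n}+17+\sqrt{2n\Sigma}<17+3.48\sqrt n,$$
whence $n\le38$. We also have $n!/b(\SSS_n)^2\le|X|+\Sigma<|X|+3$. The values of
$b(\SSS_n)$ in \cite{M} give $n!/b(\SSS_n)^2>23$ for $18\le n\le38$, a
contradiction. For $14\le n\le17$ they give $n!/b(\SSS_n)^2>14$. In this range
no character degree of $\SSS_n$ has multiplicity greater than $8$, by the table
of maximal multiplicities in \cite{Cr}. So $|X|\le8$, again a contradiction.
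\end{proof}

\section{Averaging over Semisimple Classes}

\subsection{Notation}
Our references for the standard facts in this section are \cite{C}, \cite{DM} and
\cite{GM}. We treat the Tits group as sporadic, and view $\Sp_4(2)'$, $G_2(2)'$
and ${}^2G_2(3)'$ as $\PSL_2(9)$, $\PSU_3(3)$ and $\PSL_2(8)$. A simple group of
Lie type is then $S=[G,G]$, where $G=\cG^F$ for a simple adjoint group $\cG$ and
a Steinberg endomorphism $F$, and $q\ge2$. Let $N$ be the number of positive
roots, so that $|S|_p=q^N$. The dual group $G^*=(\cG^*)^F$ is of simply
connected type, and $d=|G:S|=|Z(G^*)|$.

For a connected reductive group $\cH$ with group of fixed points $H$, set
$$\pi(H):=|H|/q^{\dim\cH}=\prod_i(1-\epsilon_iq^{-d_i}).$$
Here the $d_i$ are the degrees of the Weyl group $W_\cH$ and the $\epsilon_i$
are roots of unity. This quantity is invariant under isogeny and duality. We
abbreviate $\pi:=\pi(G)<1$.

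Sums over $T$ will run over all $F$-stable maximal tori $\cT$, with $T=\cT^F$.
By Steinberg's theorem $\cH$ has $|H|_p^2$ such tori. Write $T_w$ for a torus of
type $w$ relative to a maximally split one, and $\EE_w$ for the average over
$W_\cH$. For any $H$-invariant function $\xi$ on tori,
\begin{equation}\label{tori}
 \sum_T\frac{|T|}{|H|}\,\xi(T)=\EE_w\,\xi(T_w),\qquad\text{and so}\qquad
 \EE_w\frac1{\pi(T_w)}=\frac1{\pi(H)}.
\end{equation}

The group $G^*$ has exactly $q^r$ semisimple classes $(s)$, and the centralizers
$\cC_s:=C_{\cG^*}(s)$ are connected. Put $C_s:=\cC_s^F$. The set $\Irr(G)$ is
the disjoint union of the Lusztig series $\cE(s)$. The members of $\cE(s)$
correspond to the unipotent characters $\psi$ of $C_s$, and have degrees
$|G^*:C_s|_{p'}\psi(1)$. Let $\chi_s$ correspond to the Steinberg character of
$C_s$, and set
$$c_s:=\chi_s(1)/q^N=\pi/\pi(C_s).$$
By \cite[Theorem 3.1]{LMT}, the Steinberg character has the largest degree among
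the unipotent characters. Hence
\begin{equation}\label{maxc}
 1\le b(S)/q^N\le\max_sc_s .
\end{equation}
Multiplication by the linear character of $G/S$ attached to $z\in Z(G^*)$ maps
$\cE(s)$ to $\cE(sz)$. So $\chi_s$ is irreducible on $S$ if $s$ is conjugate to
no $sz$ with $z\ne1$.

\subsection{Two moments}
The first identity below computes the degree of the Gelfand--Graev character
$\sum_{(s)}\chi_s$. That character was used for groups over $\F_2$ in
\cite[\S4]{LMT}.

\begin{lem}\label{moments}
We have
$$\sum_{(s)}c_s=\pi q^r\qquad\text{and}\qquad
 \sum_{(s)}\frac1{c_s}\le\frac{q^r}{\pi(1-q^{-2})}.$$
\end{lem}

\begin{proof}
The group $C_s$ has $|C_s|_p^2$ unipotent elements. Counting the elements of
$G^*$ by their semisimple parts gives
$1=\sum_{(s)}|C_s|_p^2/|C_s|=q^{-r}\sum_{(s)}1/\pi(C_s)$, which is the identity.

By (\ref{tori}) and the Cauchy--Schwarz inequality,
$\pi(H)\le\sum_T|T|\pi(T)/|H|$. The maximal tori of $\cC_s$ are those of $\cG^*$
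which contain $s$. Therefore
$$\sum_{(s)}\pi(C_s)\le\frac1{|G^*|}\sum_{s}\sum_{T\ni s}|T|\pi(T)
 =\sum_T\frac{|T|^2\pi(T)}{|G^*|}=q^r\,\EE_w\,\pi(T_w)^2 .$$
Let $V$ be the reflection representation of the Weyl group. For a suitable
isometry $\phi$ normalizing that group,
$$\pi(T_w)=\det(1-q^{-1}w\phi)=\sum_{i=0}^r(-q)^{-i}\,\tr(w\phi,\Lambda^iV).$$
The modules $\Lambda^iV$ are absolutely irreducible and pairwise non-isomorphic,
by a theorem of Steinberg \cite[Theorem 5.1.4]{GP}. The orthogonality relations
give $\EE_w\,\pi(T_w)^2=\sum_{i=0}^rq^{-2i}$, and the inequality follows.
\end{proof}

\begin{cor}\label{below}
Set $z:=\dfrac1{1-q^{-2}}\left(\dfrac1\pi+\dfrac{q^{-2}}{1-\pi}\right)$. Then
$$\sum_{(s):\ c_s<1}c_s^2\ge\frac{(1-\pi)q^r}{z(z-1)}.$$
\end{cor}

\begin{proof}
Let $Q:=\sum_{c_s>1}(c_s-1)$. Note that $z>1$ and
$z(1-\pi)=\frac1{\pi(1-q^{-2})}-1$. Since $1-1/c\le c-1$, Lemma \ref{moments}
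yields
$$\sum_{c_s<1}(1-c_s)=(1-\pi)q^r+Q,\qquad
 \sum_{c_s<1}\frac{1-c_s}{c_s}\le z(1-\pi)q^r+Q .$$
So the mean of $1/c_s$ over the classes with $c_s<1$, weighted by $1-c_s$, is at
most $z$. The function $h(x)=1/(x(x-1))$ is convex and decreasing for $x>1$, and
$c_s^2=(1-c_s)h(1/c_s)$. Now apply Jensen's inequality.
\end{proof}

\subsection{Centralizers in classical groups}\label{cent}
Suppose that $S$ is classical. Then $G^*$ acts on a natural module of dimension
$m$ through a subgroup of $K=\GL_m(q)$, $\GU_m(q)$, $\Sp_m(q)$ or
$\SO^{(\pm)}_m(q)$. For even $q$ we identify types $B_r$ and $C_r$, and $\SO$
stands for the connected group.

Let $\alpha\mapsto\alpha^q$ act on $\overline{\F}_q^{\times}$. Replace this map
by $\alpha\mapsto\alpha^{-q}$ if $K$ is unitary, and adjoin inversion if $K$ is
symplectic or orthogonal. The eigenvalues of $s$ form a union of orbits. The
group $K_s$ of fixed points of the connected centralizer of $s$ has one direct
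factor for each orbit that occurs. If the eigenvalues in the orbit have
multiplicity $k$, this factor is one of the following:
\begin{itemize}
 \item $\GL_k(q^e)$ or $\GU_k(q^e)$, where the orbit has size $e$ in type $A$
 and $2e$ otherwise;
 \item $\Sp_k(q)$ or $\SO_k^{(\pm)}(q)$, for the orbits $\{1\}$ and $\{-1\}$
 outside type $A$.
\end{itemize}
We have $c_s=\pi(K)/\pi(K_s)$. An orbit giving $\GL_k(q^e)$ will be called
\emph{linear of degree $e$}; it is contained in $\F_{q^e}$.

\section{Theorem \ref{main1} for Groups of Lie Type}

We use the abbreviations
$$R:=\frac{q^r}d,\qquad \tau^2:=\frac1\pi-1,\qquad
 \sigma:=\frac{(1-\pi)R}{z(z-1)},\qquad u:=\frac{q^N}{b(S)},$$
where $\tau>0$ and $z$ is as in Corollary \ref{below}. For $0<x<1$ put
$$\Psi(x):=\frac1{x^2}+\frac{\tau^2}{x^2(1-x)^2}.$$
This function is convex. The three bounds below are effective when $u$ is small,
close to $1$, and in between, respectively.

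\begin{prop}\label{three}
If $u=1$, then $\varep(S)=\pi R-1$. If $u<1$, then
$$\varep(S)\ge\max\left\{\frac{(1-u)^2}{\tau^2},\ (1+\sigma)u^2,\
 \frac{\pi R}{\Psi(u)}\right\}.$$
\end{prop}

\begin{proof}
We have $|S|/b(S)^2=\pi Ru^2$. The Steinberg character is the only irreducible
character of $S$ of $p$-defect zero, and this settles the case $u=1$.

Let $u<1$. Define a function $y$ on $\Irr(G)$ by $y(\chi_s):=1/c_s$, and $y:=0$
on all other characters. With respect to $\Pl_G$, Lemma \ref{moments} gives
$$\EE\,y=\frac{1}{\pi q^r}\sum_{(s)}c_s=1,\qquad
 \EE\,y^2=\frac1{\pi q^r}\sum_{(s)}1=\frac1\pi .$$
So $y$ has variance $\tau^2$. Let $\alpha$ be the Plancherel measure of the set
of characters of $S$ of degree $b(S)$. Every character of $G$ above this set has
$y\le u$. Lemma \ref{planch}(i) and Cantelli's one-sided form of Chebyshev's
inequality show that
$$\alpha\le\frac{\tau^2}{\tau^2+(1-u)^2}.$$
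Since $\varep(S)=(1-\alpha)\pi Ru^2\ge(1-\alpha)/\alpha$, the first and third
bounds follow.

By Lemma \ref{planch}(i) and Corollary \ref{below}, the characters of $S$ of
degree less than $q^N$ have squared degrees adding up to at least
$\sigma q^{2N}$. Adding the Steinberg character gives the second bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
1) We begin with the small groups. The group $\AAA_7$ has a unique character of
the largest degree $35$, so $\varep(\AAA_7)=2520/35^2-1=37/35$. The character
tables in \cite{Atlas} give $\varep(S)>6/5$ for the other $\AAA_n$ with
$5\le n\le13$, for the sporadic groups and the Tits group, and for the following
groups:
$$\begin{array}{ll}
 q=2:&\SL_n(2)\ (3\le n\le5),\ \PSU_n(2)\ (4\le n\le 6),\ \Sp_6(2),\ \Sp_8(2),\\
  &\Omega_8^\pm(2),\ \Omega_{10}^\pm(2),\ {}^3D_4(2),\ F_4(2),\ {}^2E_6(2);\\
 q=3:&\PSL_n(3),\ \PSU_n(3)\ (n=3,4),\ \PSp_4(3),\ \PSp_6(3),\\
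  &\Omega_7(3),\ \POm_8^+(3),\ G_2(3);\\
 q=4:&\PSL_3(4),\ \PSU_3(4),\ \Sp_4(4),\ G_2(4);\\
 \text{other }q:&{}^2B_2(8),\ \PSU_3(5),\ \PSp_4(5),\ \PSL_3(7),\ \PSU_3(8).
\end{array}$$
The remaining alternating groups are covered by Proposition \ref{alt}. If
$S=\PSL_2(q)$ with $q\ge7$, then $b(S)=q+1$ and both $q$ and $q-1$ are degrees,
so $\varep(S)\ge85/64$.

\medskip
2) Every other simple group is of Lie type with $r\ge2$, and belongs to one of
the cases in the following table.
$$\begin{array}{cl|c|c|c|c|c}
 &\text{Case}&\pi\ge&R\ge&\sigma\ge&I&\max_I\Psi<\\ \hline
 \text{(a)}&q\ge11&0.99&40&0.12&[0.89,0.972]&15\\
 \text{(b)}&7\le q<11,\ R\ge q^2/2&0.976&24&0.15&[0.83,0.96]&18\\
 \text{(c)}&5\le q<7,\ R\ge q^2&0.95&25&0.23&[0.76,0.93]&14\\
 \text{(d)}&2<q\le4,\ R\ge40&0.8&40&0.45&[0.48,0.86]&19\\
 \text{(e)}&q=2,\ R\ge64,\ \text{not }\SL_n&2/3&64&0.45&[0.27,0.86]&36\\
 \text{(f)}&\SL_n(2),\ n\ge9&0.577&256&1&[0.119,0.73]&138\\
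 \text{(g)}&\SL_n(2),\ 6\le n\le8&0.577&32&1.9&[0.5,0.61]&16\\
 \text{(h)}&\Sp_{10}(2)&0.688&32&1.6&[0.307,0.64]&20.7
\end{array}$$
We first justify the bounds on $\pi$, $R$ and $\sigma$. For $r\ge2$ the order
formulas give
\begin{equation}\label{pibounds}
 1-\frac1{q(q-1)}<\pi<1-\frac1{q^2}+\frac1{q^3}.
\end{equation}
Hence $\sigma\ge\kappa(q)R/q^2$, where
$$\kappa(q):=\frac{1-1/q}{z_q(z_q-1)},\qquad
 z_q:=\frac{q^2}{q^2-1}\left(\frac{q^2-q}{q^2-q-1}+\frac q{q-1}\right).$$
The function $\kappa$ is increasing. Its values at $q=\sqrt8,3,4,5,7,11$ exceed
$0.092$, $0.107$, $0.182$, $0.238$, $0.309$, $0.379$, respectively. As
$R\ge q^2/3$ always holds, this accounts for (a)--(d).

In (e)--(h), the lower bounds on $\pi$ follow from the order formulas, using
$\prod_{i\ge2}(1-2^{-i})>0.577$ and $\prod_{i\ge1}(1-4^{-i})>0.688$. To bound
$\sigma$ we also use $\pi<7/8$ in (e) and (f), $\pi<0.59$ in (g), and
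$\pi<0.689$ in (h).

\medskip
3) Suppose that $\varep(S)\le37/35$. Since $\pi R>18$ in all cases, Proposition
\ref{three} shows that $u<1$ and
\begin{equation}\label{test}
 1-\tau\sqrt{\tfrac{37}{35}}\le u\le\sqrt{\tfrac{37}{35(1+\sigma)}},\qquad
 \pi R\le\tfrac{37}{35}\Psi(u).
\end{equation}
The first two inequalities place $u$ in the interval $I$, except that the left
endpoint in (g) needs a separate argument. In that case $K_s$ is a product of
groups $\GL_k(2^e)$. At most one factor has $e=1$, and it contributes at least
$\pi(K)$ to $\pi(K_s)$. At most one has $e=2$, and it contributes more than
$0.688$. Since $n\le8$, the others together contribute at least $(7/8)^2$. Hence
$c_s<2$ for all $s$, and $u>1/2$ by (\ref{maxc}).

By convexity, $\Psi$ attains its maximum on $I$ at an endpoint. Evaluating
there, with the listed lower bound for $\pi$, gives the last column. In every
row $\pi R>\frac{37}{35}\max_I\Psi$, which contradicts (\ref{test}).
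\end{proof}

\section{Characters of Equal Degree in Groups of Lie Type}

Choose one of the $q^{2N}$ $F$-stable maximal tori $\cT$ of $\cG^*$ uniformly at
random, and then choose $s\in T$ uniformly at random. We write $\PP$ for the
resulting probability. By (\ref{tori}), the type of $T$ is distributed as an
element $w$ drawn from the Weyl group with density $\pi/\pi(T_w)$ relative to
the uniform measure.

\begin{lem}\label{model}
For every semisimple $t\in G^*$ we have $\Pl_G(\cE(t))=\PP(s\in(t))$.
\end{lem}

\begin{proof}
The regular character of $G$ equals $q^{-N}\sum_{T,\theta}\pm R_T^G(\theta)$,
where the signs are such that each term $\pm R_T^G(\theta)$ has degree
$|G|_{p'}/|T|$; see \cite[\S7.5]{C}. Project onto the span of $\cE(t)$, evaluate
at $1$, and divide by $|G|$. Each pair $(T,\theta)$ belonging to $(t)$
contributes $q^{-2N}/|T|$. Finally, $\cG$ and $\cG^*$ have the same number of
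tori of corresponding types, and duality identifies $\Irr(T)$ with the dual
torus.
\end{proof}

\subsection{Large rank}
The idea is that the degree of a character nearly always determines the longest
cycle of $w$, up to a factor of $2$.

\begin{prop}\label{largerank}
For $S$ of Lie type, $\mu(S)=O(1/r)$.
\end{prop}

\begin{proof}
1) We may assume that $r$ is large; in particular, $S$ is classical and
$\sqrt r\ge7$. By Zsigmondy's theorem \cite{Zs}, for each $e\ge7$ we can fix a
prime $\ell_e$ modulo which $q$ has order $e$. These primes do not divide $pd$.
For a positive integer $M$, let $\nu(M)$ be the largest $e\ge7$ with
$\ell_e\mid M$, or $0$ if there is none. Set $C_s':=[\cC_s,\cC_s]^F$, and call
$s$ \emph{bad} if $\nu(|C'_s|)\ge\sqrt r$.

Let $Z:=(Z(\cC_s)^\circ)^F$, so that $|C_s|=|Z||C_s'|$. The unipotent degrees of
$C_s$ divide $|C_s'|$, and $Z\le T\le C_s$ whenever $s\in T$. Suppose that $s$
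is not bad, $\chi\in\cE(s)$, and $e\ge\sqrt r$. It follows that $\ell_e$ divides
$|G|/\chi(1)$ if and only if it divides $|T|$. If $\chi$ lies above a character
of $S$ of degree $D$, then $\nu(|G|/\chi(1))=\nu(|S|/D)$ depends only on $D$. So
Lemmas \ref{planch}(i) and \ref{model} give
\begin{equation}\label{terms}
 \mu(S)\le\PP\bigl(\nu(|T|)<\sqrt r\bigr)
 +\max_{e\ge\sqrt r}\PP\bigl(\nu(|T|)=e\bigr)+\PP(s\text{ is bad}).
\end{equation}

\medskip
2) Let $n:=r+1$ in type $A$, twisted or not, and $n:=r$ otherwise. A uniformly
distributed $w$ determines a uniformly distributed permutation in $\SSS_n$, with
cycle lengths $k_i$ say, such that $|T_w|=\prod_i(q^{k_i}\pm1)$; in type $A$
this product has to be divided by $q\pm1$. Thus
\begin{equation}\label{omega}
 \frac1{\pi(T_w)}\le\frac32\,\omega,\qquad\text{where }
 \omega:=\prod_i(1-2^{-k_i})^{-1}.
\end{equation}
Let $a_n(k)$ be $1/n!$ times the sum of $\omega$ over the permutations with no
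cycle longer than $k$. By (\ref{tori}), $a_n(k)\le1/\pi(\GL_n(2))<4$.
Considering the cycle through a given point, we get
$$n\,a_n(k)\le2\sum_{1\le j\le\min(k,n)}a_{n-j}(k).$$
Hence $a_n(k)\le8k/n$. Substituting this back gives $a_n(k)\le32k^2/n^2$ for
$k\le n/2$.

We have $\nu(q^k-1)=k$ for $k\ge7$, and $\nu(q^k+1)=2k$ for $k\ge4$. So the first
term of (\ref{terms}) is at most $\frac32a_n(\sqrt r)=O(1/r)$. If
$\nu(|T|)=e\ge\sqrt r$, then there is a cycle of length $k\in\{e,e/2\}$ and no
cycle longer than $2k$. For a given $k<n$, this has probability at most
$$\frac32\cdot\frac2k\,a_{n-k}(2k)\le\frac3k\min\left\{4,\frac{16k}{n-k}\right\}
 \le\frac{96}n,$$
and the final bound also holds for $k=n$. So the second term is $O(1/r)$.

\medskip
3) It remains to treat the bad elements. Write the characteristic polynomial of
$s$ on the natural module as $h^2g$, with $g$ and $h$ monic and $g$ squarefree.
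Suppose that $\ell_e$ divides $|C_s'|$. Then $K_s$ has a factor $\GL_k(q^a)$ or
$\GU_k(q^a)$ with $k\ge2$ and $2ka\ge e$, or a symplectic or orthogonal factor
of dimension $k\ge e$. In either case $\deg h\ge e/6$.

The multisets of roots of $g$ and $h$ are unions of orbits in the sense of
\S\ref{cent}. There are at most $2q^{j/\eta}$ such multisets of size $j$, where
$\eta=1$ in type $A$ and $\eta=2$ otherwise. As $m/\eta\le r+1$, at most
$4q^{r+1-j/2}$ characteristic polynomials have $\deg h=j$. Each of them belongs
to at most four semisimple classes of $G^*$. So the number $B$ of bad classes is
$O(q^{r+1-\sqrt r/12})$.

Let $\beta(T)$ be the proportion of bad elements in $T$. Applying (\ref{tori})
to each $C_s$ and then to $G^*$, we find
$$B=\sum_{(s)\text{ bad}}\ \sum_{T\ni s}\frac{|T|}{|C_s|}
 =\sum_T\frac{|T|^2\beta(T)}{|G^*|}=q^r\,\EE_w\,\pi(T_w)\beta(T_w).$$
The Cauchy--Schwarz inequality now yields
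$$\PP(s\text{ is bad})^2\le\Bigl(\EE_w\frac{\beta(T_w)}{\pi(T_w)}\Bigr)^2
 \le\frac B{q^r}\,\EE_w\,\pi(T_w)^{-3}.$$
A permutation with $c$ cycles has $\omega^3\le8^c$, and the average of $8^c$
over $\SSS_n$ is $\binom{n+7}7$. By (\ref{omega}), the right-hand side is
$O(r^7q^{1-\sqrt r/12})=O(r^{-2})$.
\end{proof}

\subsection{Bounded rank}

\begin{prop}\label{boundedrank}
If $r$ is fixed and $q$ is sufficiently large, then $\mu(S)<1/2$.
\end{prop}

\begin{proof}
In this proof the implied constants may depend on $r$.

1) All the numbers $\pi(C_s)$ and $\pi(T)$ are $1+O(1/q)$, and hence so is
$c_s$. By Lemma \ref{model},
$$\Pl_G(\cE(s))=\frac{|G^*:C_s|}{q^{2N}}\sum_{T\ni s}\frac1{|T|}
 =q^{-r}(1+O(1/q)).$$
The single character $\chi_s$ already has measure $q^{-r}(1+O(1/q))$. So all
other members of $\cE(s)$ have degree $o(q^N)$.

Call $s\in T$ \emph{generic} if $v(s)\notin sZ(\cG^*)$ for all
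$1\ne v\in N_{\cG^*}(\cT)/\cT$. In that case $\cC_s=\cT$, and $s$ is conjugate
to no $sz$ with $1\ne z\in Z(G^*)$. Thus $\cE(s)=\{\chi_s\}$, and $\chi_s$ is
irreducible on $S$, of degree $|G|_{p'}/|T|$.

A non-generic element lies in the kernel of one of $O(1)$ non-zero characters
$\beta=v\alpha-\alpha\in X(\cT)$, where $\alpha$ is a root. If $\beta|_T$ has
order $k$, then $k\beta\in(F-1)X(\cT)$. Since $F$ acts on $X(\cT)$ as $q$ times
an isometry, comparing lengths gives $1/k=O(1/q)$. So $s$ is generic with
probability $1-O(1/q)$.

\medskip
2) Suppose that the set $X$ of characters of $S$ of some degree $D$ has measure
at least $1/2$. By 1), $D=|G|_{p'}/M$, where $M$ is the order of a maximal
torus. Any $\chi\in\Irr(G)$ above $X$ has degree a multiple of
$D=q^N(1+O(1/q))$. By 1) again, $\chi=\chi_s$ for some $s$, and $\chi(1)=D$. As
$p\nmid D$, the centralizer $C_s$ is a torus of order $M$; in particular
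$s\ne1$. Hence
$$\Pl_S(X)\le(1-1/M)\,\PP(|T|=M).$$

For large $q$, the order $|T_w|$ determines the characteristic polynomial of
$w\phi$, and so it determines $\det w$. The sum of $\det w$ over all $F$-stable
maximal tori is $q^N$; see \cite[\S3.4]{C}. Therefore
$\PP(\det w=\pm1)=\frac12(1\pm q^{-N})$. If the tori of order $M$ have
$\det w=-1$, we get $\Pl_S(X)<1/2$ at once. Otherwise $M\le q^N$, because either
$N>r$, or $r=1$ and $M=q-1$. Then
$\Pl_S(X)\le\frac12(1-q^{-2N})<1/2$. Both cases contradict our assumption.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Parts (i) and (ii) are Theorem \ref{sym} and Proposition \ref{largerank}.
Together with Proposition \ref{boundedrank} and the classification of finite
simple groups, they imply (iii).
\end{proof}

For $S=\PSL_n(q)$, the characters attached to generic elements of Coxeter tori
all have the same degree, and their measure tends to $1/n$ as $q\to\infty$. So
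the order of magnitude in (ii) cannot be improved.

\section{The Order of Magnitude of the Largest Degree}

We follow the strategy of \cite[\S5]{LMT}, which is to give $s$ as many
eigenvalues of small degree as possible. The gain comes from keeping the exact
leading terms in (\ref{lead}) and (\ref{harm}).

\begin{proof}[Proof of Theorem \ref{main3}]
1) If $S$ is exceptional, then $c_s\le(1-1/q)^{-r}\le2^8$, and (\ref{maxc})
suffices. So let $S$ be classical, and use the notation of \S\ref{cent}. By the
order formulas (cf. \cite[Lemma 4.1]{LMT}), $\pi(H)\in[1/4,3/2]$ if $H$ is $K$
or any factor of $K_s$. Moreover $\pi(H)>1$ for the unitary factors, while
\begin{equation}\label{lead}
 q^{-e}\le-\ln\pi(\GL_k(q^e))\le q^{-e}+O(q^{-2e})\qquad(k\ge1).
\end{equation}

Let $n_e\le q^e$ be the number of linear orbits of degree $e$. If $K$ is linear,
then $n_e=q^e/e+O(q^{e/2})$. If $K$ is unitary, the same holds for even $e$, and
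$n_e=0$ for odd $e$. In the remaining cases $n_e=q^e/(2e)+O(q^{e/2})$. Thus in
all cases
\begin{equation}\label{harm}
 \sum_{e\le L}n_eq^{-e}=\frac{\ln L}\gamma+O(1),\qquad
 \sum_{e\ge1}n_eq^{-2e}\le1 .
\end{equation}
Take $L:=\lceil\log_qm\rceil$. The group $K_s$ has at most two symplectic or
orthogonal factors, and at most $m/L$ linear factors of degree greater than $L$.
The latter contribute $O(mq^{-L}/L)=O(1/L)$ to $\ln c_s$. So
$\ln c_s\le\gamma^{-1}\ln L+O(1)$, and (\ref{maxc}) gives the upper bound.

\medskip
2) For the lower bound we may assume that $m\ge5q^2$, since otherwise the
Steinberg character suffices. Now let $L\ge2$ be the largest integer with
$5q^L\le m$. Consider a semisimple element of $K$ in which each linear orbit of
degree $2\le e\le L$ has multiplicity $2$, and whose other eigenvalues are $1$.
It exists because these orbits occupy fewer than $4q^L$ dimensions.

The eigenvalues are closed under inversion, so the determinant is $1$. In the
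orthogonal case the element is the orthogonal sum of an identity and two
isometric copies of one transformation, so its spinor norm is trivial. Hence it
is the image of a semisimple $s\in G^*$. By (\ref{lead}) and (\ref{harm}),
$\ln c_s\ge\gamma^{-1}\ln L-O(1)$.

Outside type $A$ we have $d\le4$, so $b(S)\ge\chi_s(1)/4$. In type $A$, the only
eigenvalue of $s$ in an orbit of size one is $1$. So $s$ is conjugate to no $sz$
with $1\ne z\in Z(G^*)$, and $\chi_s$ is irreducible on $S$. Since
$L\asymp1+\log_qr$, the first assertion is proved.

\medskip
3) Finally, fix $q$ and let $S=\PSL_n(q)$. Put
$$\Pi(L):=\prod_{i\ge1}\ \prod_{e\le L}(1-q^{-ie})^{-n_e}.$$
Here $n_e$ counts the monic irreducible polynomials of degree $e$ in $\F_q[t]$
other than $t$. Mertens' theorem for $\F_q[t]$, see \cite{R}, states that the
product of $(1-q^{-\deg h})^{-1}$ over all monic irreducible $h$ of degree at
most $L$ is asymptotic to $\exp(\gamma_0)L$. So the factor with $i=1$ is
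asymptotic to $(1-1/q)\exp(\gamma_0)L$. For $i\ge2$, the Euler product for the
zeta function of $\F_q[t]$ shows that the $i$th factor increases to
$(1-q^{-i})/(1-q^{1-i})$ as $L\to\infty$. The product of these limits over $i>j$
is $(1-q^{-j})^{-1}$. Taking $j=1$, we obtain $\Pi(L)\sim\exp(\gamma_0)L$.

By 1), $c_s\le(1+o(1))\,\pi(K)\,\Pi(\lceil\log_qn\rceil)$ for all $s$.
Conversely, fix $k\geq 1$ and let $L$ be the largest integer with $5kq^L\le n$. Give
every orbit of degree at most $L$ multiplicity $2k$, and then increase the
multiplicity of $1$ to reach dimension $n$. The resulting element $s$ has
determinant $1$, and $1$ is its only eigenvalue of maximal multiplicity. So
$\chi_s$ is irreducible on $S$, and $c_s\ge(1-q^{-2k})\pi(K)\Pi(L)$. As
$n\to\infty$ we have $L\sim\log_qn$ and $\pi(K)\to\prod_{i\ge1}(1-q^{-i})$.
Since $k$ was arbitrary, the second assertion follows.
\end{proof}

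\begin{proof}[Proof of Corollary \ref{growth}]
For alternating groups, combine (\ref{sandwich}) with Theorem \ref{main2}(i),
the inequalities $b(\SSS_n)/2\le b(\AAA_n)\le b(\SSS_n)$, and \cite{VK}. For
groups of Lie type, (\ref{sandwich}) and Theorems \ref{main1} and
\ref{main2}(iii) give
$$\varep(S)\asymp\frac{|S|}{b(S)^2}
 =\frac{\pi q^r}{d}\left(\frac{|S|_p}{b(S)}\right)^2,$$
where $\pi\asymp1$. Now apply Theorem \ref{main3}. Since $d\le r+1$, the
resulting expression tends to infinity with $q^r$, and hence with $|S|$.
\end{proof}

\end{document}
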